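# Sharp mean-field rates for particles interacting through noisy weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournier and Zhou proved a mean-field limit for $N$ diffusions in $\mathbb R^d$ whose interaction weights solve their own SDEs. We obtain the sharp form of their convergence theorem. For unbounded weights we prove the optimal mean-square coupling rate $1/N$ under an integrability condition that follows from either one of their two hypotheses. For nonnegative interaction strengths this condition is also necessary. We then answer their question on the optimal Wasserstein rate of the edge empirical measure, for which they obtained $N^{-1/(2d+1)}$. For $d\ge2$ the optimal rate is $N^{-1/(d+1)}$. With slightly more than two moments, the optimal rate is $\sqrt{\log N/N}$ for $d=1$, and nondegenerate edge noise improves the two rates to $N^{-2/(2d+1)}$ and $N^{-1/2}$. These improved rates are again optimal.

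## 1. Introduction

### 1.1 The model

Consider four independent i.i.d. families: vertex marks $\xi_i$, edge marks $\xi_{ij}$ ($i\neq j$), $m$-dimensional Brownian motions $B^i$, and real Brownian motions $W^{ij}$. The marks take values in arbitrary measurable spaces. Put
$$\omega_i=(\xi_i,B^i),\qquad \eta_{ij}=(\xi_{ij},W^{ij}),\qquad G_{ij}=G(\xi_i,\xi_j,\xi_{ij}).$$
For $N\geq 2$ and distinct $i,j\le N$, the states $X^{i,N}\in\mathbb R^d$ and weights $U^{ij,N}\in\mathbb R$ start from $F(\xi_i)$ and $G_{ij}$, where $F,G$ are measurable. They solve
$$
\begin{aligned}
dX^{i,N}_t&=b(X^{i,N}_t)\,dt+\sigma(X^{i,N}_t)\,dB^i_t+\frac1{N-1}\sum_{j\ne i}\phi(U^{ij,N}_t)\gamma(X^{i,N}_t,X^{j,N}_t)\,dt,\\
dU^{ij,N}_t&=\alpha(X^{i,N}_t,X^{j,N}_t,U^{ij,N}_t)\,dt+\beta(X^{i,N}_t,X^{j,N}_t,U^{ij,N}_t)\,dW^{ij}_t .
\end{aligned}\tag{1.1}
$$
The limit system has the same initial values and reads
$$
\begin{aligned}
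d\bar X^i_t&=b(\bar X^i_t)\,dt+\sigma(\bar X^i_t)\,dB^i_t+\Lambda^i_t\,dt,\qquad
\Lambda^i_t=\mathbb E\big[\phi(\bar U^{ij}_t)\gamma(\bar X^i_t,\bar X^j_t)\,\big|\,\omega_i\big],\\
d\bar U^{ij}_t&=\alpha(\bar X^i_t,\bar X^j_t,\bar U^{ij}_t)\,dt+\beta(\bar X^i_t,\bar X^j_t,\bar U^{ij}_t)\,dW^{ij}_t .
\end{aligned}\tag{1.2}
$$
Fix $T>0$. A solution of (1.2) always means a strong solution: the $\bar X^i$ are continuous, are given by one adapted functional of $\omega_i$, and satisfy $\mathbb E\sup_{t\le T}|\bar X^i_t|^2<\infty$. We write
$$\mu^N_t=\frac1{N(N-1)}\sum_{i\ne j}\delta_{(X^{i,N}_t,X^{j,N}_t,U^{ij,N}_t)},\qquad f_t=\mathrm{Law}(\bar X^1_t,\bar X^2_t,\bar U^{12}_t),$$
$$\Delta_N=\sup_{t\le T}\big(|X^{1,N}_t-\bar X^1_t|+|U^{12,N}_t-\bar U^{12}_t|\big).$$
The Wasserstein distance of order one is denoted $\mathcal W_1$. Constants $C,c>0$ are deterministic. They may depend on $T$ and on the model, but never on $N$.

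### 1.2 Previously known results

Fournier and Zhou [FZ] assume that $F$ and $G$ are square integrable, that $\phi$ is Lipschitz, and that $b,\sigma,\gamma,\alpha,\beta$ are bounded and Lipschitz. For unbounded $\phi$, such as $\phi(u)=u$, they use the conditions
$$\sup_{a,a'}\mathbb E\,G(a,a',\xi_{12})^2<\infty,\tag{1.3}$$
$$\mathbb E\exp(\theta G_{12}^2)<\infty\quad\text{for some }\theta>0.\tag{1.4}$$
They prove that (1.2) is well posed if $\phi$ is bounded or (1.3) holds. Their main theorem [FZ, Theorem 9] has three parts.

1. If $\phi$ is bounded, then $\mathbb E\Delta_N^2\le C/N$.
2. If both (1.3) and (1.4) hold, then $\mathbb E\Delta_N\le Ce^{C\sqrt{\log N}}N^{-1/2}$.
3. In either case, $\sup_{t\le T}\mathbb E\,\mathcal W_1(\mu^N_t,f_t)\le CN^{-1/(2d+1)}$.

In [FZ, §1.8] they note that $N(N-1)$ independent triples would give the rate $N^{-2/(2d+1)}$, and they leave the optimal rate open.

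Other recent works on adaptive networks [Z, A, CP, R] treat different weight dynamics or different modes of convergence. For instance, [CP] allows non-exchangeable data, but with uniformly bounded initial weights and no Brownian edge noise. To my knowledge, the three bounds above are the best known for (1.1).

### 1.3 New results

Our standing assumption is weaker than that of [FZ].

**(A)** The functions $b,\sigma,\phi,\gamma,\alpha,\beta$ are globally Lipschitz, $\gamma$ is bounded, and $|\alpha(x,y,u)|+|\beta(x,y,u)|\le C(1+|u|)$. Moreover $\mathbb E[|F(\xi_1)|^2+G_{12}^2]<\infty$.

Under (A), system (1.1) has locally Lipschitz coefficients of linear growth. It therefore has a unique strong solution, with finite second moments.

Set $g_{ij}=1+|\phi(G_{ij})|$ if $\phi$ is bounded or if $\alpha$ and $\beta$ are both bounded. Otherwise set $g_{ij}=1+|G_{ij}|$. Define
$$D_i=\mathbb E[g_{ij}\mid\xi_i],\qquad S_i=\mathbb E[g_{ij}^2\mid\xi_i],$$
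so that $1\le D_i\le S_i^{1/2}$. The variable $D_i$ is a mean weighted degree of vertex $i$. Our integrability condition is:

**(H)** $\quad\mathbb E\big[g_{12}^2\,e^{\lambda D_1}\big]=\mathbb E\big[S_1e^{\lambda D_1}\big]<\infty$ for all $\lambda>0$.

Under (A), each of the following implies (H) on its own.

- The function $\phi$ is bounded.
- $\sup_a\mathbb E|G(a,\xi_2,\xi_{12})|<\infty$, since $D_1$ is then bounded. This is weaker than (1.3).
- $\mathbb Ee^{\lambda|G_{12}|}<\infty$ for all $\lambda$, by the Jensen and Cauchy–Schwarz inequalities. This is weaker than (1.4).

Thus i.i.d. initial weights need only a finite variance. Condition (H) also covers $G_{ij}=\xi_i\xi_j$ with standard Gaussian marks, which violates both (1.3) and (1.4).

**Theorem 1 (optimal coupling rate).** *Under (A) and (H), system (1.2) has a unique solution, and*
$$\mathbb E\,\Delta_N^2\le C/N\qquad\text{for all }N\ge2 .$$

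The solution constructed in [FZ] is strong, so it coincides with ours whenever their assumptions hold.

**Theorem 2 (necessity of (H)).** *Let $\phi\ge0$ be Lipschitz, let $\mathbb EG_{12}^2<\infty$, and let $\lambda>0$. Append to each vertex mark an independent three-valued variable, leaving $(G_{ij})$ unchanged. Take $b=\sigma=\alpha=\beta=0$ and $T=1$. In every dimension $d$ there are a bounded $F$ and a bounded Lipschitz $\gamma$ such that (1.2) has a unique solution and*
$$\liminf_{N\to\infty}N\,\mathbb E|X^{1,N}_1-\bar X^1_1|^2\ \ge\ \tfrac29\,\mathbb E\big[\phi(G_{12})^2e^{\lambda(D_1-1)}\big].$$
*If (H) fails, the right side is infinite for some $\lambda$.*

So the rate $1/N$ cannot be improved. Moreover, for $\phi\ge0$, (H) is exactly the condition on the initial weights under which this rate holds for all square-integrable initial states and all bounded Lipschitz $b,\sigma,\gamma,\alpha,\beta$.

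Some statements on the empirical measure use slightly more than two moments:

**(M)** $\quad\mathbb E[|F(\xi_1)|^q+|G_{12}|^q]<\infty$ for some $q>2$.

**Theorem 3 (optimal Wasserstein rate).** *Under (A) and (H), for all $N\ge 2$,*
$$\sup_{t\le T}\mathbb E\,\mathcal W_1(\mu^N_t,f_t)\le C\begin{cases}N^{-1/(d+1)}&\text{if }d\ge2,\\ N^{-1/2}\sqrt{\log N}&\text{if }d=1\text{ and (M) holds},\\ N^{-1/2}\log N&\text{if }d=1.\end{cases}$$
*The first two bounds are optimal, even among models with bounded coefficients and bounded initial data.*

We make no optimality claim for the third line.

The rate improves when the weight remains random given its two endpoints. For $s\in(0,\frac12]$, consider the following condition at a time $t$:
$$\mathbb P(\bar U^{12}_t\in I\mid\omega_1,\omega_2)\le K|I|^s\quad\text{a.s., for every bounded interval }I.\tag{1.5}$$

**Theorem 4 (effect of edge noise).** *Assume (A), (H) and (M).*

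*(a) If (1.5) holds at time $t\le T$, then*
$$\mathbb E\,\mathcal W_1(\mu^N_t,f_t)\le C\begin{cases}N^{-1/(d+1-s)}&\text{if }d\ge2,\\ N^{-1/2}&\text{if }d=1,\end{cases}$$
*where $C$ depends on $K$ and $s$ but not on $t$. This is optimal for every $d$ and every $s\in(0,\frac12]$.*

*(b) Suppose that $\alpha,\beta$ are bounded and $\inf|\beta|>0$. Then for every $t_0\in(0,T]$,*
$$\sup_{t_0\le t\le T}\mathbb E\,\mathcal W_1(\mu^N_t,f_t)\le C\begin{cases}N^{-2/(2d+1)}&\text{if }d\ge2,\\ N^{-1/2}&\text{if }d=1.\end{cases}$$

*(c) In the setting of (b), suppose that $t>0$ and that $\bar X^1_t$ has a density. Then $\mathcal W_1(\mu,f_t)\ge c_tN^{-2/(2d+1)}$, with $c_t>0$, for every probability measure $\mu$ supported on at most $N^2$ points.*

The density assumption in (c) holds, for example, when $\sigma$ is the identity and $b$ is bounded: apply Girsanov's theorem conditionally on $\xi_1$, using (2.2) below. For $d\ge2$, parts (b) and (c) give the exact order for every such model. The dependent triples then approximate $f_t$ as well, up to a constant, as any $N^2$ points can.

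### 1.4 Method and credits

As in [FZ], we use Sznitman's synchronous coupling [S]. The difficulty is a sum of unbounded weights multiplied by coupling errors that depend on those weights. In [FZ] each term is truncated separately, which causes the loss in the rate. We bound the whole sum, uniformly over all possible error vectors (Lemma 6). The idea of discarding the few excess entries at each dyadic level is in the spirit of the regularization of heavy-tailed random matrices [RV].

For Theorem 3 we average over one endpoint at a time. Each step freezes $d$ coordinates, so the i.i.d. theory is needed only in dimension $d+1$. Theorem 4 combines Hoeffding's variance computation for U-statistics, the dyadic transport bound of [DSS, FG], and the one-step Euler method of [FP].

## 2. The limit system

A strong solution of an SDE is almost surely a measurable function of its inputs. In particular, the $\bar U^{ij}$ are given by one measurable function of $(\omega_i,\omega_j,\eta_{ij})$. Conditional expectations given some of the inputs are computed by integrating out the others, which gives versions that are jointly measurable in time.

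**Lemma 5.** *Assume (A). Let $(\mathcal G_t)$ be a filtration in which the driving noise of the equation considered is a Brownian motion. Write $\|Y\|_0=\mathbb E[|Y|^2\mid\mathcal G_0]^{1/2}$, and let $t\le T$.*

*(a) Let $Y,Y'$ have the same initial value and solve $dY=b(Y)dt+\sigma(Y)dB+a_tdt$ with square-integrable adapted forcings $a,a'$ respectively. Then*
$$\Big\|\sup_{r\le t}|Y_r-Y'_r|\Big\|_0\le C\int_0^t\|a_r-a'_r\|_0\,dr .$$

*(b) Let $G_{12}$ be $\mathcal G_0$-measurable. Let $U,U'$ start from $G_{12}$ and solve $dU=\alpha(X,Y,U)dt+\beta(X,Y,U)dW$ with continuous adapted inputs $(X,Y)$ and $(X',Y')$ respectively. Then*
$$\Big\|1+\sup_{r\le T}|\phi(U_r)|\Big\|_0\le Cg_{12},$$
$$\Big\|\sup_{r\le t}|U_r-U'_r|\Big\|_0\le C\Big\|\sup_{r\le t}|X_r-X'_r|\Big\|_0+C\Big\|\sup_{r\le t}|Y_r-Y'_r|\Big\|_0 .$$

*Proof.* In (a), let $y(t)$ be the left side. The conditional Doob inequality gives
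$$y(t)^2\le C\int_0^ty(r)^2dr+C\Big\|\int_0^t|a_r-a'_r|\,dr\Big\|_0^2 .$$
Gronwall's lemma and Minkowski's inequality give (a). The second bound in (b) follows in the same way from Doob's inequality and Gronwall's lemma.

The first bound in (b) is trivial if $\phi$ is bounded. If $\alpha,\beta$ are bounded, then $\|\sup_r|U_r-G_{12}|\|_0\le C$, and we use that $\phi$ is Lipschitz. In the remaining case, linear growth and Gronwall's lemma give $\|\sup_r|U_r|\|_0\le C(1+|G_{12}|)$. ∎

Unless stated otherwise, we use the filtration $(\mathcal F_t)$ generated by all the marks and by the Brownian motions up to time $t$. Thus $\|\cdot\|_0$ is conditional on all the marks.

Let $\mathcal S$ be the Banach space of continuous $\mathbb R^d$-valued processes on $[0,T]$ that are adapted to $(\xi_1,B^1)$ and have finite norm $(\mathbb E\sup_t|X_t|^2)^{1/2}$. For $X\in\mathcal S$, let $X^i$ be the same functional evaluated at $\omega_i$. Let $U$ solve the edge equation with inputs $X^1,X^2$, initial value $G_{12}$ and noise $W^{12}$. Put $V=1+\sup_{t\le T}|\phi(U_t)|$.

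The process $W^{12}$ is also a Brownian motion in the filtration
$$\mathcal G_t=\sigma\big(\omega_1,\omega_2,\xi_{12},(W^{12}_r)_{r\le t}\big).\tag{2.1}$$
In this filtration $U$ solves the same equation, since its stochastic integral is a limit of the same Riemann sums. Lemma 5(b) gives $\mathbb E[V^2\mid\omega_1,\omega_2,\xi_{12}]\le Cg_{12}^2$.

Set $\Lambda_t[X]=\mathbb E[\phi(U_t)\gamma(X^1_t,X^2_t)\mid\omega_1]$. It follows that, with constants independent of $X$,
$$\mathbb E[V\mid\omega_1]\le CD_1,\qquad\mathbb E[V^2\mid\omega_1]\le CS_1,\qquad|\Lambda_t[X]|\le CD_1 .\tag{2.2}$$
The process $\Lambda[X]$ is continuous by dominated convergence. It is adapted because the integrand at time $t$ involves $B^1$ only up to time $t$.

**Proof of existence and uniqueness in Theorem 1.** Let $\Phi X\in\mathcal S$ be the solution of
$$dY=b(Y)dt+\sigma(Y)dB^1+\Lambda_t[X]dt,\qquad Y_0=F(\xi_1).$$
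Solutions of (1.2) are exactly the fixed points of $\Phi$.

For $X,X'\in\mathcal S$, put $z(t)=z_{X,X'}(t)=\|\sup_{r\le t}|X_r-X'_r|\|_0$. This is a function of $\xi_1$. By (A),
$$|\Lambda_t[X]-\Lambda_t[X']|\le C\,\mathbb E\big[|U_t-U'_t|+V|X^1_t-X'^1_t|+V|X^2_t-X'^2_t|\ \big|\ \omega_1\big].$$
Lemma 5(b) gives $\mathbb E[|U_t-U_t'|^2\mid\xi_1]\le C(z(t)^2+\mathbb Ez(t)^2)$. For the other two terms we use (2.2), together with Cauchy–Schwarz and the independence of $\omega_1,\omega_2$ for the last one. Lemma 5(a) then yields
$$z_{\Phi X,\Phi X'}(t)\le C_1\int_0^t\big(D_1z(r)+S_1^{1/2}\|z(r)\|_{L^2}\big)\,dr .\tag{2.3}$$

Define
$$\kappa=4C_1,\qquad L=\mathbb E[S_1e^{2\kappa TD_1}]^{1/2},\qquad\kappa'=4C_1L,\qquad w(t)=S_1^{1/2}e^{(\kappa D_1+\kappa')t}.$$
Here $L<\infty$ by (H). Let $\delta(X,X')\in[0,\infty]$ be the least constant such that a.s. $z_{X,X'}\le\delta(X,X')\,w$ on $[0,T]$. We have
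$$\int_0^tD_1w(r)\,dr\le \frac{w(t)}{\kappa},\qquad S_1^{1/2}\int_0^t\|w(r)\|_{L^2}\,dr\le \frac{L\,w(t)}{\kappa'} .$$
Hence (2.3) gives $\delta(\Phi X,\Phi X')\le\frac12\delta(X,X')$. In addition, (2.2) and Lemma 5(a) give $z_{\Phi X,\Phi X'}\le CD_1\le Cw$. So $\delta(\Phi X,\Phi X')\le C$ for all $X,X'$, and uniqueness follows.

For existence, the iterates $X_{(n)}=\Phi^n(0)$, $n\ge1$, satisfy $\delta(X_{(n)},X_{(n+1)})\le C2^{-n}$. Since $w(T)\in L^2$, they converge in $\mathcal S$ to some $X$. By the conditional Minkowski inequality, $\delta(X_{(n)},X)\le C2^{-n}$. Thus $X_{(n+1)}\to\Phi X$, and $\Phi X=X$. ∎

Under (H), $D_1$ has moments of all orders. By (2.2) and the usual moment estimates for SDEs of linear growth,
$$\sup_{t\le T}\mathbb E\big[|\bar X^1_t|^q+|\bar U^{12}_t|^q\big]<\infty .\tag{2.4}$$
This holds for $q=2$, and for the exponent $q$ of (M) when (M) is assumed.

## 3. A uniform Cauchy–Schwarz inequality

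The next lemma replaces the empirical second moment in the Cauchy–Schwarz inequality by the true one. The error is of order $n^{-1/2}$, although only two moments are assumed.

**Lemma 6.** *Let $V_1,\dots,V_n$ be independent and nonnegative, with $\mathbb EV_j^2\le v^2$. Put*
$$R=\sup_{h\in[0,1]^n}\Big\{\frac1n\sum_jV_jh_j-4v\Big(\frac1n\sum_jh_j^2\Big)^{1/2}\Big\}\ \ge0 .$$
*Then $\mathbb ER^2\le16v^2/n$.*

*Proof.* By scaling, take $v=1$. Put $a_j=V_j/\sqrt n$, so that $\mathbb E\sum_ja_j^2\le1$ and
$$\sqrt n\,R=\sup_{h\in[0,1]^n}\Big(\sum_ja_jh_j-4|h|\Big),$$
where $|h|$ is the Euclidean norm.

For $k\ge0$, let $n_k$ be the number of indices $j$ with $2^{-k-1}<a_j\le2^{-k}$, and let $\lambda_k=\mathbb En_k$. Then $\sum_k4^{-k}\lambda_k\le4$. From level $k$ select $\min(n_k,\lceil2\lambda_k\rceil)$ indices, and let $J$ be the set of all selected indices. Then
$$\sum_{j\in J}a_j^2\le\sum_{k\ge0}4^{-k}(2\lambda_k+1)\le8+\tfrac43<16 .$$
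Use Cauchy–Schwarz on $J$ and $h_j\le1$ off $J$. This gives
$$\sqrt n\,R\le\sum_ja_j\mathbf 1_{\{a_j>1\}}+\sum_{k\ge0}2^{-k}(n_k-2\lambda_k)_+ .$$

By independence, the second moment of the first sum is at most
$$\sum_j\mathbb Ea_j^2+\Big(\sum_j\mathbb E[a_j\mathbf 1_{\{a_j>1\}}]\Big)^2\le2 .$$
Each $n_k$ is a sum of independent Bernoulli variables. Since $x_+^2\le e^x$,
$$\mathbb E(n_k-2\lambda_k)_+^2\le\mathbb Ee^{n_k-2\lambda_k}\le e^{(e-3)\lambda_k}\le1 .$$
Minkowski's inequality gives $\|\sqrt nR\|_{L^2}\le\sqrt2+2<4$. ∎

## 4. Proof of the coupling estimate in Theorem 1

Write $\langle a_j\rangle_i=\frac1{N-1}\sum_{j\le N,\,j\ne i}a_j$, and define
$$V_{ij}=1+\sup_{t\le T}|\phi(\bar U^{ij}_t)|,\qquad e_i(t)=|X^{i,N}_t-\bar X^i_t|\wedge1,$$
$$z_i(t)=\Big\|\sup_{r\le t}|X^{i,N}_r-\bar X^i_r|\Big\|_0,\qquad M(t)=\frac1N\sum_{i=1}^Nz_i(t)^2,\qquad J(t)=\int_0^tM(r)\,dr .$$
These quantities are a.s. finite. The error in the interaction term is
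$$I_i(t)=\big\langle\phi(U^{ij,N}_t)\gamma(X^{i,N}_t,X^{j,N}_t)\big\rangle_i-\Lambda^i_t .$$
By Lemma 5,
$$z_i(t)\le C\int_0^t\|I_i(r)\|_0\,dr,\qquad\Big\|\sup_{r\le t}|U^{ij,N}_r-\bar U^{ij}_r|\Big\|_0\le C\big(z_i(t)+z_j(t)\big).\tag{4.1}$$

**Step 1: sampling errors.** Conditionally on $\omega_i$, the triples $(g_{ij},\bar U^{ij},\bar X^j)$, $j\ne i$, are i.i.d. Apply Lemma 6 conditionally on $\omega_i$ with $v=CS_i^{1/2}$, as (2.2) allows. We obtain $R_i\ge0$ with $\mathbb E[R_i^2\mid\omega_i]\le CS_i/N$ and
$$\langle V_{ij}h_j\rangle_i\le CS_i^{1/2}\langle h_j^2\rangle_i^{1/2}+R_i\qquad\text{simultaneously for all }h\in[0,1]^N .\tag{4.2}$$
Put
$$
\begin{aligned}
\mathcal E_i(t)=R_i&+\big|\langle V_{ij}\rangle_i-\mathbb E[V_{ij}\mid\omega_i]\big|+\big|\langle g_{ij}\rangle_i-D_i\big|\\
&+\big|\langle\phi(\bar U^{ij}_t)\gamma(\bar X^i_t,\bar X^j_t)\rangle_i-\Lambda^i_t\big| .
\end{aligned}
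$$
The last three terms are moduli of centered averages of conditionally i.i.d. variables, whose conditional second moments are at most $CS_i$. Therefore
$$\mathbb E[\mathcal E_i(t)^2\mid\omega_i]\le CS_i/N .\tag{4.3}$$

**Step 2: two bounds for each particle.** Apply Lemma 5(b) to $U^{ij,N}$, and use (2.2) and the boundedness of $\gamma$. This gives the crude bound
$$\|I_i(t)\|_0\le C\langle g_{ij}\rangle_i+CD_i\le C\big(D_i+\|\mathcal E_i(t)\|_0\big).\tag{4.4}$$

Next, since $\gamma$ is bounded and Lipschitz,
$$|I_i(t)|\le C\langle|U^{ij,N}_t-\bar U^{ij}_t|\rangle_i+C\langle V_{ij}\rangle_i\,e_i(t)+C\langle V_{ij}e_j(t)\rangle_i+\mathcal E_i(t).$$
As $e_i\le1$, (2.2) gives $\langle V_{ij}\rangle_ie_i\le CD_ie_i+\mathcal E_i$. Since (4.2) holds for all $h$ simultaneously, we may take $h_j=e_j(t)$, even though these errors depend on the weights. Also $\|\langle e_j(t)^2\rangle_i^{1/2}\|_0^2\le2M(t)$. Using (4.1) for the first term, and $D_i,S_i\ge1$, we obtain
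$$\|I_i(t)\|_0\le C\big(D_iz_i(t)+S_i^{1/2}M(t)^{1/2}+\|\mathcal E_i(t)\|_0\big).\tag{4.5}$$

Insert (4.5) into (4.1), and apply Gronwall's lemma for fixed values of the marks. For some deterministic $\lambda>0$ independent of $N$,
$$z_i(t)^2\le Ce^{\lambda D_i}\Big(S_iJ(t)+\int_0^T\|\mathcal E_i(r)\|_0^2\,dr\Big).$$
Set
$$A_i=S_ie^{\lambda D_i},\qquad\varepsilon_i=e^{\lambda D_i}\int_0^T\|\mathcal E_i(r)\|_0^2\,dr .$$
Inserting (4.4) into (4.1) instead gives $z_i(t)^2\le C(D_i^2+\varepsilon_i)$. Together, the two bounds give
$$z_i(t)^2\le C\min\{D_i^2,\,A_iJ(t)\}+C\varepsilon_i .\tag{4.6}$$
By (4.3) and (H), $\mathbb E\varepsilon_i\le C\,\mathbb EA_1/N\le C/N$.

**Step 3: averaging over the particles.** The variables $D_i^2A_i^{1/2}$ are i.i.d., and they are square integrable by (H). Apply Lemma 6 to them, and let $R$ be the resulting error. Then $\mathbb ER^2\le C/N$.

Fix $t$, and put
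$$h_i=\min\{1,(A_iJ(t))^{1/2}\},\qquad H^2=\frac1N\sum_iD_i^2h_i^2 .$$
Since $D_i\ge1$, we have $\min\{D_i^2,A_iJ(t)\}\le D_i^2h_i^2$ and $\frac1N\sum_ih_i^2\le H^2$. Hence
$$H^2\le J(t)^{1/2}\,\frac1N\sum_iD_i^2A_i^{1/2}h_i\le J(t)^{1/2}(CH+R).$$
Young's inequality gives $H^2\le CJ(t)+R^2$. Averaging (4.6) over $i$, we find
$$M(t)\le C\int_0^tM(r)\,dr+C\Big(R^2+\frac1N\sum_i\varepsilon_i\Big),\qquad t\le T .$$
The constant $C$ is deterministic, and $R$ does not depend on $t$. Applying Gronwall's lemma and then taking expectations gives $\mathbb EM(T)\le C/N$.

By exchangeability, $\mathbb EM(T)=\mathbb E\sup_{t\le T}|X^{1,N}_t-\bar X^1_t|^2$. The second inequality in (4.1) gives the same bound for the edge. ∎

## 5. Proof of Theorem 2

It suffices to treat $d=1$, since further coordinates can be kept equal to zero. Let the appended variables $\tau_i$ be uniform on $\{-2,0,2\}$, and take $\tau_i$ as the initial state of particle $i$. In this section $\xi_i$ denotes the original mark.

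Choose bounded Lipschitz functions $\chi$ and $\psi$ such that:

- $\chi=1$ on $[-\frac12,\frac12]$ and $\chi=0$ outside $(-1,1)$;
- $\psi=0$ on $[-1,1]$ and $\psi(\pm2)=\pm1$.

Set $\gamma(x,y)=\chi(x)(\lambda x+\psi(y))$.

In both (1.1) and (1.2), a particle that starts at $\pm2$ does not move, and a particle that starts at $0$ stays in $[-1,1]$. So the value of $\psi$ at particle $j$ equals $\tau_j/2$ at all times.

Put $a=\mathbb E[\phi(G_{12})\mid\xi_1]=D_1-1$. Since $\tau_2$ is centered and independent of $(G_{12},\omega_1)$, the limit equation reduces to
$$\tfrac{d}{dt}\bar X^1_t=\lambda a\,\chi(\bar X^1_t)\bar X^1_t .$$
Its unique solution is $\bar X^1\equiv\tau_1$.

On $\{\tau_1=0\}$, the process $Y=X^{1,N}$ solves $\dot Y=\chi(Y)(\lambda a_NY+\zeta_N)$ with $Y_0=0$, where
$$a_N=\langle\phi(G_{1j})\rangle_1,\qquad\zeta_N=\langle\phi(G_{1j})\tau_j/2\rangle_1 .$$
Condition on $\xi_1$ and on $\tau_1=0$. By the law of large numbers, $a_N\to a$. By the central limit theorem, $\sqrt N\zeta_N$ converges in law to a centered Gaussian variable $\zeta$ of variance $\frac23\mathbb E[\phi(G_{12})^2\mid\xi_1]$.

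We have
$$Y_1=\zeta_N\int_0^1e^{\lambda a_Nr}dr$$
whenever the right side has modulus at most $\frac12$, and the conditional probability of this event tends to one. Thus $\sqrt NY_1$ converges in conditional law to $\zeta\int_0^1e^{\lambda ar}dr$. By Jensen's inequality, the integral is at least $e^{\lambda a/2}$. Fatou's lemma and $\mathbb P(\tau_1=0)=\frac13$ give the stated lower bound.

Finally, on $\{D_1\ge2\}$ we have $\mathbb E[\phi(G_{12})^2\mid\xi_1]\ge1$. Since $g_{12}^2\le2+2\phi(G_{12})^2$, it follows that
$$\mathbb E[g_{12}^2e^{\lambda D_1}]\le2e^{2\lambda}+4\,\mathbb E[\phi(G_{12})^2e^{\lambda D_1}].$$
So if (H) fails for some $\lambda$, the lower bound is infinite for that $\lambda$. ∎

## 6. The upper bounds in Theorem 3

Fix $t\le T$, and write
$$Z_{ij}=(\bar X^i_t,\bar X^j_t,\bar U^{ij}_t),\qquad\bar\mu=\frac1{N(N-1)}\sum_{i\ne j}\delta_{Z_{ij}},\qquad f=f_t .$$
Matching the atoms that have the same indices and using Theorem 1, we get
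$$\mathbb E\,\mathcal W_1(\mu^N_t,\bar\mu)\le CN^{-1/2}.\tag{6.1}$$
It remains to estimate $\mathcal W_1(\bar\mu,f)$.

In a Euclidean space $\mathbb R^p$ we use the shells $\mathcal B_0=(-1,1]^p$ and $\mathcal B_k=(-2^k,2^k]^p\setminus(-2^{k-1},2^{k-1}]^p$ for $k\ge1$. We first record the i.i.d. estimates that we need.

**Lemma 7.** *Let $p\ge2$ and $q\ge2$. Let $\nu_n$ be the empirical measure of $n$ independent samples from a law $\nu$ on $\mathbb R^p$. Then*
$$\mathbb E\,\mathcal W_1(\nu_n,\nu)\le C_{p,q}\Big(\int|x|^qd\nu\Big)^{1/q}r_{p,q}(n),$$
*where*
$$r_{p,q}(n)=\begin{cases}n^{-1/p}&p\ge3,\\ n^{-1/2}\sqrt{\log(2n)}&p=2,\ q>2,\\ n^{-1/2}\log(2n)&p=2,\ q=2.\end{cases}$$

*Proof.* For $p\ge3$ this is [FG, Theorem 1] with transport exponent $1$ and moment exponent $2$.

For $p=2$, every law on $[0,1]^2$ satisfies $\mathbb E\,\mathcal W_1(\nu_n,\nu)\le C\sqrt{\log(2n)/n}$ with a universal constant. This result is due to Talagrand; see [BL, Theorem 3 and the remarks following it]. We pass to unbounded laws by the usual decomposition into shells.

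By scaling, assume $\int|x|^qd\nu=1$. Let $p_k=\nu(\mathcal B_k)$, and let $\nu^k$ be $\nu$ conditioned on $\mathcal B_k$. Let $n_k$ be the number of samples in $\mathcal B_k$, and let $\hat\nu^k$ be their empirical measure. For a $1$-Lipschitz function $h$ with $h(0)=0$,
$$\int_{\mathcal B_k}h\,d(\nu_n-\nu)=\frac{n_k}n\int h\,d(\hat\nu^k-\nu^k)+\Big(\frac{n_k}n-p_k\Big)\int h\,d\nu^k .$$
Here $|h|\le C2^k$ on $\mathcal B_k$. Apply the compact case conditionally on $n_k$, and use $\mathbb E\sqrt{n_k}\le\sqrt{np_k}$ and $\mathbb E|n_k/n-p_k|\le\sqrt{p_k/n}$. The left side is also bounded by $C2^k(n_k/n+p_k)$. Kantorovich duality now gives
$$\mathbb E\,\mathcal W_1(\nu_n,\nu)\le C\sum_{k\ge0}2^k\min\Big\{p_k,\sqrt{p_k\log(2n)/n}\Big\}.$$

If $q>2$, then $p_k\le C2^{-qk}$, so $\sum_k2^k\sqrt{p_k}\le C$. If $q=2$, then $\sum_k4^kp_k\le C$. With $k_0=\lceil\log_2(2n)\rceil$, this gives $\sum_{k\le k_0}2^k\sqrt{p_k}\le C\sqrt{k_0}$ and $\sum_{k>k_0}2^kp_k\le C/n$. The claim follows in both cases. ∎

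Let $q$ be as in (2.4). Introduce the extra vertex $*=N+1$ of the limit array, and set
$$P_i=\mathrm{Law}(Z_{i*}\mid\omega_i),\qquad\tilde\mu=\frac1N\sum_{i=1}^NP_i .$$

**Averaging over the second endpoint.** Given $\omega_i$, the variables $Z_{ij}$, $j\ne i$, are i.i.d. with law $P_i$. Their first $d$ coordinates are constant, so Lemma 7 applies conditionally in dimension $d+1$. Convexity of $\mathcal W_1$, Jensen's inequality and (2.4) give
$$\mathbb E\,\mathcal W_1(\bar\mu,\tilde\mu)\le\frac1N\sum_i\mathbb E\,\mathcal W_1\Big(\frac1{N-1}\sum_{j\ne i}\delta_{Z_{ij}},P_i\Big)\le C\,r_{d+1,q}(N-1).\tag{6.2}$$

**Averaging over the first endpoint.** Let
$$\nu_*=\frac1N\sum_{i=1}^N\delta_{Z_{i*}},\qquad P^*=\mathrm{Law}(Z_{1*}\mid\omega_*).$$
Given $\omega_*$, the variables $Z_{i*}$ are i.i.d. with law $P^*$. Their middle $d$ coordinates are constant. As before,
$$\mathbb E\,\mathcal W_1(\nu_*,P^*)\le C\,r_{d+1,q}(N).$$
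For every $1$-Lipschitz $h$,
$$\int h\,d(\tilde\mu-f)=\mathbb E\Big[\int h\,d(\nu_*-P^*)\ \Big|\ \omega_1,\dots,\omega_N\Big]\le\mathbb E\big[\mathcal W_1(\nu_*,P^*)\mid\omega_1,\dots,\omega_N\big].$$
Taking the supremum over $h$ and then expectations gives
$$\mathbb E\,\mathcal W_1(\tilde\mu,f)\le C\,r_{d+1,q}(N).\tag{6.3}$$

Estimates (6.1)–(6.3) prove the three upper bounds of Theorem 3. ∎

## 7. The upper bounds in Theorem 4

### 7.1 Part (a)

We keep the notation of Section 6, and let $\nu$ be the law of $\bar X^1_t$. By (6.1), it suffices to estimate $\mathbb E\,\mathcal W_1(\bar\mu,f)$.

Partition $(-2^k,2^k]^{2d+1}$ into $2^{\ell(2d+1)}$ cubes of side $2^{k+1-\ell}$. Let $\mathcal A_{k,\ell}$ be the family of intersections of these cubes with $\mathcal B_k$. By [FG, Lemmas 5 and 6], which build on [DSS], all probability measures $\mu,\mu'$ on $\mathbb R^{2d+1}$ satisfy
$$\mathcal W_1(\mu,\mu')\le C\sum_{k,\ell\ge0}2^{k-\ell}\sum_{A\in\mathcal A_{k,\ell}}|\mu(A)-\mu'(A)| .\tag{7.1}$$
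By (2.4), $p_k:=f(\mathcal B_k)\le C2^{-qk}$ with $q>2$.

**Variance of one cell.** For a Borel set $A$, let
$$\kappa=\mathbb P(Z_{12}\in A\mid\omega_1),\qquad\kappa'=\mathbb P(Z_{21}\in A\mid\omega_1).$$
The variables $\kappa$, $\kappa'$ and $\bar\mu(A)$ all have mean $f(A)$. Expand the variance of $\bar\mu(A)$ over ordered pairs of directed edges. There are three kinds of pairs.

- Edges with no common vertex are independent.
- There are $2N(N-1)$ pairs with two common vertices. Each has covariance at most $f(A)$.
- For each ordered triple $(i,j,l)$ of distinct vertices, there are four pairs in which the first edge joins $i,j$ and the second joins $i,l$. The two edges are independent given $\omega_i$, so the four covariances sum to $\mathrm{Var}(\kappa+\kappa')$.

It follows that
$$\mathrm{Var}\,\bar\mu(A)\le\frac2N\,\mathbb E[\kappa^2+\kappa'^2]+\frac{4f(A)}{N^2}.$$

Now let $A\in\mathcal A_{k,\ell}$ come from the cube $Q\times Q'\times I$, where $Q,Q'\subset\mathbb R^d$. Put $\theta_{k,\ell}=\min\{1,K2^{(k+1-\ell)s}\}$. By (1.5) and the independence of the vertices, $\kappa\le\theta_{k,\ell}\nu(Q')$ and $\kappa'\le\theta_{k,\ell}\nu(Q)$. Hence
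$$\mathbb E[\kappa^2+\kappa'^2]\le\theta_{k,\ell}\big(\nu(Q)+\nu(Q')\big)f(A).$$
The sum of $\nu(Q)+\nu(Q')$ over all cubes of the partition is at most $2\cdot2^{\ell(d+1)}$. Use Cauchy–Schwarz over the cells, together with the trivial bound $\mathbb E|\bar\mu(A)-f(A)|\le2f(A)$. This gives
$$
\begin{aligned}
\sum_{A\in\mathcal A_{k,\ell}}\mathbb E|\bar\mu(A)-f(A)|\le{}&C\min\Big\{p_k,\Big(\frac{p_k\theta_{k,\ell}2^{\ell(d+1)}}N\Big)^{1/2}\Big\}\\
&+C\min\Big\{p_k,\Big(\frac{p_k2^{\ell(2d+1)}}{N^2}\Big)^{1/2}\Big\}.
\end{aligned}\tag{7.2}
$$

**Summation over scales.** For $\rho>2$ and $p,x>0$, splitting the sum at $2^{\ell\rho}=p/x$ gives
$$\sum_{\ell\ge0}2^{-\ell}\min\{p,(px2^{\ell\rho})^{1/2}\}\le C_\rho\,p^{1-1/\rho}x^{1/\rho}.\tag{7.3}$$

For the second term of (7.2), take $\rho=2d+1$ and $x=N^{-2}$. Its contribution to (7.1) is at most
$$CN^{-2/(2d+1)}\sum_k2^kp_k^{2d/(2d+1)}\le CN^{-2/(2d+1)} .$$

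For the first term with $d\ge2$, use $\theta_{k,\ell}\le C2^{(k-\ell)s}$. Take $\rho=d+1-s>2$ and $x=2^{ks}/N$ in (7.3). The contribution is at most
$$CN^{-1/\rho}\sum_k2^{k(1+s/\rho)}p_k^{1-1/\rho}\le CN^{-1/\rho}\sum_k2^{k(d+1-q(d-s))/\rho}.$$
The series converges because $q(d-s)>2d-1\ge d+1$.

For the first term with $d=1$, we have $\sum_\ell\theta_{k,\ell}^{1/2}\le C(k+1)$. The contribution is at most
$$CN^{-1/2}\sum_k(k+1)2^k\sqrt{p_k}\le CN^{-1/2}.$$

Finally, $2/(2d+1)\ge1/(d+1-s)$ because $s\le\frac12$, and $2/(2d+1)>\frac12$ when $d=1$. So the second term is never larger than the claimed bound. This proves the upper bounds in (a). ∎

### 7.2 Part (b)

The following lemma is a conditional version of the argument of Fournier and Printems [FP].

**Lemma 8.** *Suppose that $\alpha,\beta$ are bounded and $|\beta|\ge\beta_0>0$. For $t_0\in(0,T]$ there is a constant $K$ with the following property. For each $t\in[t_0,T]$, almost surely, the conditional law of $\bar U^{12}_t$ given $(\omega_1,\omega_2)$ has a density whose $L^2(\mathbb R)$ norm is at most $K$.*

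*Proof.* Write $U=\bar U^{12}$ and work in the filtration (2.1). In this filtration the whole paths $\bar X^1,\bar X^2$ are $\mathcal G_0$-measurable. For $0<h\le t_0$, put
$$\tilde U=U_{t-h}+\int_{t-h}^t\beta(\bar X^1_r,\bar X^2_r,U_{t-h})\,dW^{12}_r .$$
Given $\mathcal G_{t-h}$, this variable is Gaussian with variance at least $\beta_0^2h$.

Since $\alpha,\beta$ are bounded, $\mathbb E[|U_r-U_{t-h}|^2\mid\mathcal G_0]\le Ch$ for $r\in[t-h,t]$. The Lipschitz property of $\beta$, Itô's isometry and the boundedness of $\alpha$ then give $\mathbb E[|U_t-\tilde U|\mid\mathcal G_0]\le Ch$. Hence, for $y\in\mathbb R$,
$$\big|\mathbb E[e^{\mathrm iyU_t}\mid\omega_1,\omega_2]\big|\le e^{-\beta_0^2hy^2/2}+C|y|h .$$

For $|y|\ge1$, choose $h=t_0|y|^{-7/4}$. The right side becomes at most $e^{-c|y|^{1/4}}+C|y|^{-3/4}$. Almost surely this bound holds for all rational $y$ with $|y|\ge1$, and hence for all $|y|\geq 1$ by continuity. The conditional characteristic function is therefore bounded in $L^2(\mathbb R)$ by a deterministic constant. Plancherel's theorem concludes the proof. ∎

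By Cauchy–Schwarz, Lemma 8 gives (1.5) with $s=\frac12$, uniformly in $t\in[t_0,T]$. Since $1/(d+1-\frac12)=2/(2d+1)$, part (b) follows from part (a). ∎

## 8. Lower bounds

We use the classical volume argument. Suppose that a probability measure $\nu$ on $\mathbb R^p$ dominates a measure of mass $a>0$ with density at most $L$. Suppose also that the $\varepsilon$-neighborhood of the support of $\mu$ has volume at most $a/(2L)$. Then mass at least $a/2$ must travel a distance at least $\varepsilon$, so
$$\mathcal W_1(\mu,\nu)\ge a\varepsilon/2 .\tag{8.1}$$

**Optimality in Theorem 3.** Let all coefficients vanish. Let $\xi_i=(x_i,v_i)$ be uniform on $[0,1]^d\times[0,1]$, and set $F(\xi_i)=x_i$ and $G_{ij}=v_i$.

The projection $(x,y,u)\mapsto(x,u)$ does not increase $\mathcal W_1$. It maps $f_t$ to the uniform law on $[0,1]^{d+1}$, and it maps $\mu^N_t$ to the empirical measure of $N$ independent samples from that law. Thus (8.1) gives $\mathcal W_1(\mu^N_t,f_t)\ge cN^{-1/(d+1)}$.

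For $d=1$ we use the Ajtai–Komlós–Tusnády theorem [AKT]; see also [BL]. It states that the expected $\mathcal W_1$ distance between the empirical measures of two independent uniform $N$-samples in $[0,1]^2$ is of order $\sqrt{\log N/N}$. The triangle inequality gives $\mathbb E\,\mathcal W_1(\mu^N_t,f_t)\ge c\sqrt{\log N/N}$.

**Optimality in Theorem 4(a).** Modify the example by taking $G_{ij}=v_i+\xi_{ij}$. Here $\xi_{ij}$ has the law of $(1-\varrho)\sum_{n\ge0}\epsilon_n\varrho^n$, where $\varrho=2^{-1/s}$ and the $\epsilon_n$ are independent and uniform on $\{0,1\}$.

This is the natural measure on a Cantor set $\mathcal C$. Generation $n$ of $\mathcal C$ consists of $2^n$ disjoint intervals, each of length $\varrho^n$ and mass $\varrho^{ns}$. Hence (1.5) holds, and for $\varepsilon\le1$ the set $\mathcal C$ is covered by $C\varepsilon^{-s}$ intervals of length $\varepsilon$.

After projection onto $(x,u)$, the law $f_t$ has density at most $1$. The projection of $\mu^N_t$ is supported on
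$$\bigcup_{i\le N}\{x_i\}\times(v_i+\mathcal C),$$
whose $\varepsilon$-neighborhood has volume at most $CN\varepsilon^{d+1-s}$. By (8.1), $\mathcal W_1(\mu^N_t,f_t)\ge cN^{-1/(d+1-s)}$.

For $d=1$, the test function $(x,y,u)\mapsto x$ gives
$$\mathbb E\,\mathcal W_1(\mu^N_t,f_t)\ge\mathbb E\Big|\frac1N\sum_ix_i-\frac12\Big|\ge cN^{-1/2}.$$
This last bound remains valid when $\beta=1$, so the rate for $d=1$ in part (b) is also optimal.

**Proof of Theorem 4(c).** The pair $(\bar X^1_t,\bar X^2_t)$ has a density, by independence. Let $A\subset\mathbb R^{2d+1}$ be a Borel null set. By Fubini's theorem, the section of $A$ at $(\bar X^1_t,\bar X^2_t)$ is a.s. a null subset of $\mathbb R$. Lemma 8 then gives $f_t(A)=0$.

So $f_t$ has a density, and truncating it gives a measure of positive mass and bounded density dominated by $f_t$. The $\varepsilon$-neighborhood of $N^2$ points has volume at most $CN^2\varepsilon^{2d+1}$. Apply (8.1) with $\varepsilon$ equal to a small multiple of $N^{-2/(2d+1)}$. ∎

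## References

[A] N. Ayi, *Mean-field limits for interacting particle systems on general adaptive dynamical networks*, arXiv:2601.03742.

[AKT] M. Ajtai, J. Komlós, G. Tusnády, *On optimal matchings*, Combinatorica 4 (1984), 259–264.

[BL] S. Bobkov, M. Ledoux, *A simple Fourier analytic proof of the AKT optimal matching theorem*, Ann. Appl. Probab. 31 (2021); arXiv:1909.06193.

[CP] J. Cabrera-Nyst, D. Poyato, *Mean field limit of non-exchangeable interacting diffusions on co-evolutionary networks*, arXiv:2606.21556.

[DSS] S. Dereich, M. Scheutzow, R. Schottstedt, *Constructive quantization: approximation by empirical measures*, Ann. Inst. Henri Poincaré Probab. Stat. 49 (2013), 1183–1203.

[FG] N. Fournier, A. Guillin, *On the rate of convergence in Wasserstein distance of the empirical measure*, Probab. Theory Related Fields 162 (2015), 707–738; arXiv:1312.2128.

[FP] N. Fournier, J. Printems, *Absolute continuity for some one-dimensional processes*, Bernoulli 16 (2010), 343–360.

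[FZ] N. Fournier, D. Zhou, *Mean-field theory via dissociated arrays for particle systems interacting through noisy weights*, arXiv:2606.12135.

[R] K. Ryszewska, *The mean-field limit of non-exchangeable particle systems with non-conservative dynamics and adaptive weights*, arXiv:2607.21110.

[RV] E. Rebrova, R. Vershynin, *Norms of random matrices: local and global problems*, Adv. Math. 324 (2018); arXiv:1608.06953.

[S] A.-S. Sznitman, *Topics in propagation of chaos*, École d'Été de Probabilités de Saint-Flour XIX, Lecture Notes in Math. 1464, Springer, 1991.

[Z] D. Zhou, *Non-exchangeable mean-field theory for adaptive weights: propagation of dissociatedness and graphon sampling lemma*, arXiv:2506.13587.
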